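\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\Beurling}{{\mathbf B}}
\newcommand{\Cauchy}{{\mathbf C}}
\newcommand{\norm}[1]{{\left\| #1 \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Triebel-Lizorkin regularity of quasiconformal mappings by a local Neumann series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Astala, Prats and Saksman on the $F^{s+1}_{p,q}$-regularity of planar quasiconformal mappings up to the boundary, both for mappings between domains and for principal solutions. Once the boundary is straightened and the coefficient is frozen on each side, the Beltrami equation can be solved locally by a Neumann series. The argument works for every $s>2/p$. It thus removes the restrictions $s\notin\N$ and $s<1$ from the two theorems, and confirms a conjecture of the same authors.
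\end{abstract}

\section{Introduction}

A homeomorphism $f\in W^{1,2}_{loc}(\Omega)$ between planar domains is quasiconformal if it solves a Beltrami equation
\begin{equation}\label{eqBeltrami}
\bar\partial f=\mu\,\partial f \quad\mbox{a.e.},\qquad \norm{\mu}_\infty<1 .
\end{equation}
We then write $\mu_f=\mu$. Away from the boundary, $f$ has one derivative more than $\mu_f$. In H\"older classes this is Schauder's theory \cite[Chapter 15]{AIM}, and in the Triebel-Lizorkin spaces $F^s_{p,q}$ with $sp>2$ it is a theorem of Cruz, Mateu and Orobitg \cite{CMO}. These spaces include the Bessel potential spaces $W^{s,p}=F^s_{p,2}$ and the Besov spaces $B^s_{p,p}=F^s_{p,p}$.

Astala, Prats and Saksman \cite{APS} showed, in two different settings, that the gain of one derivative persists up to the boundary of a \emph{$B^{s+1-1/p}_{p,p}$-domain}. This is a bounded domain whose boundary consists of finitely many disjoint Jordan curves, each with a bi-Lipschitz parametrization in $B^{s+1-1/p}_{p,p}(\T)$. The purpose of this paper is to derive both results from one local argument.

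The first setting is that of a mapping between two given domains.

\begin{theorem}\label{theoDomains}
Let $1<p,q<\infty$ and $s>2/p$. Let $f$ be a quasiconformal mapping of $\Omega$ onto $\Omega'$, where both are $B^{s+1-1/p}_{p,p}$-domains, and assume that $\mu_f\in F^s_{p,q}(\Omega)$. Then $f\in F^{s+1}_{p,q}(\Omega)$ and $f^{-1}\in F^{s+1}_{p,q}(\Omega')$, and $f$ is bi-Lipschitz.
\end{theorem}

This contains \cite[Theorems 1.1 and 1.4]{APS}, which cover the cases $q=2$ and $s\notin\N$ respectively. As in \cite[Theorems 1.2 and 1.3]{APS}, the trace theorem shows that the hypotheses are optimal, already for the Riemann mapping.

\begin{corollary}\label{coroDisc}
Let $1<p,q<\infty$ and $s>2/p$. For a quasiconformal mapping $g$ of $\D$ onto a bounded domain $\Omega$, the following are equivalent:
\begin{enumerate}
\item $\Omega$ is a $B^{s+1-1/p}_{p,p}$-domain and $\mu_g\in F^s_{p,q}(\D)$.
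\item $g$ is bi-Lipschitz and belongs to $F^{s+1}_{p,q}(\D)$.
\end{enumerate}
\end{corollary}

In the second setting $\mu$ vanishes outside $\overline\Omega$, and $f$ is the \emph{principal solution}: the homeomorphic solution of \eqref{eqBeltrami} in $\C$ with $f(z)=z+O(1/z)$ at infinity. Now the coefficient may jump across $\partial\Omega$, and nothing is assumed about $f(\Omega)$.

\begin{theorem}\label{theoPrincipal}
Let $1<p,q<\infty$ and $s>2/p$, and let $\Omega$ be a $B^{s+1-1/p}_{p,p}$-domain. Assume that $\mu$ is supported in $\overline\Omega$, with $\norm{\mu}_\infty<1$ and $\mu|_\Omega\in F^s_{p,q}(\Omega)$. Then the principal solution $f$ of \eqref{eqBeltrami} belongs to $F^{s+1}_{p,q}(\Omega)$ and is bi-Lipschitz in $\C$.
\end{theorem}

The $F^{s+1}_{p,q}$-regularity is \cite[Theorem 1.5]{APS} when $s<1$, and it is due to Prats \cite{PratsQC} when $s\in\N$, $p>2$ and $q=2$. The case $q=2$ of Theorem \ref{theoPrincipal} contains \cite[Conjecture 1.6]{APS}. It also answers the question, raised after that conjecture, whether the result holds in the whole range $sp>2$.

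\medskip

Let us sketch the proof. Near a boundary point, a change of variables of class $F^{s+1}_{p,q}$ turns $\partial\Omega$ into the real line. A piecewise linear change then makes the Beltrami coefficient tend to zero from both sides at that point. Since $sp>2$, after a dilation and a cut-off the coefficient is small in the algebra of functions which are $F^s_{p,q}$ in each half-plane. The Beurling transform $\Beurling$ is bounded on this algebra, by the Cauchy-Riemann equations. Hence the usual Neumann series gives a solution with the desired regularity, and the original mapping differs from it by a conformal map. This proves Theorem \ref{theoPrincipal}, and Theorem \ref{theoDomains} follows from the same local statement by reflection.

The study of principal solutions on domains began with the H\"older theorem of Mateu, Orobitg and Verdera \cite{MOV}. That paper and its successors \cite{CMO,PratsQC,APS} invert the operator $I-\mu\chi_\Omega\Beurling\chi_\Omega$ by a Fredholm argument going back to Iwaniec. In \cite{APS} this takes bounds for the truncated iterates of $\Beurling$ and the compactness of a commutator and of a family of reflection operators. These rest in turn on a $T(1)$ theorem, $\beta$-coefficients and chains of Whitney cubes. For $W^{1,p}$, Di Plinio, Green and Wick \cite{DGW} use weighted estimates in place of compactness. They obtain quantitative resolvent bounds, which we do not pursue. For mappings between domains, \cite{APS} follows Kalaj's strategy \cite{Kalaj} from the H\"older case. It combines a Kellogg-type theorem for the Riemann mapping with the regularity theorem of \cite{CMO} and the composition theorem of \cite{PratsComp}.

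We use none of these results. Apart from textbook facts on quasiconformal mappings and on function spaces in the whole plane, all listed in Section \ref{secPreliminaries}, the paper is self-contained. The ideas we combine are classical. Freezing the coefficients is the method of Korn, Lichtenstein and Schauder, see \cite[Chapter 15]{AIM}. Straightening a boundary of limited smoothness and treating the error as a small multiplier is done systematically by Maz'ya and Shaposhnikova \cite{MS}. Piecewise linear solutions are the usual model in transmission problems, see for instance \cite{Zhuge}. The boundedness of $\Beurling$ on half-planes is an instance of Boutet de Monvel's transmission property, see \cite{Johnsen} for the Triebel-Lizorkin scale. Our contribution is to observe that, for the Beltrami equation, these tools reach the sharp class of domains.

\subsection{Structure of the paper}
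Section \ref{secPreliminaries} collects the classical facts and proves the lemmas on dilations and changes of variables. Section \ref{secLine} contains the key result, Proposition \ref{propoLine}, on coefficients which jump along a line. Theorem \ref{theoDomains} and Corollary \ref{coroDisc} are deduced from it in Section \ref{secDomains}, and Theorem \ref{theoPrincipal} in Section \ref{secPrincipal}.

\section{Preliminaries}\label{secPreliminaries}

\subsection{Notation}
From now on $1<p,q<\infty$ and $s>2/p$ are fixed. We write $z=x+iy$, and $\Hp^\pm=\{\pm y>0\}$ for the two half-planes, with characteristic functions $\chi_\pm$. We set $\D_r=\{|z|<r\}$ and $\D_r^\pm=\D_r\cap\Hp^\pm$, and fix $\eta\in C^\infty_c(\D_2)$ with $\eta=1$ on $\D_1$. The Hardy-Littlewood maximal operator is denoted by $M$. The Cauchy and Beurling transforms are
$$
\Cauchy h(z)=\frac1\pi\int_\C\frac{h(w)}{z-w}\,dm(w),\qquad
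\Beurling h(z)=-\frac1\pi\,{\rm p.v.}\!\int_\C\frac{h(w)}{(z-w)^2}\,dm(w).
$$
If $h$ is bounded and compactly supported, then $\Cauchy h$ is continuous, with $\bar\partial\Cauchy h=h$ and $\partial\Cauchy h=\Beurling h$ in the sense of distributions.

We need three facts on quasiconformal mappings, see \cite[Section 5.5]{AIM} for the first and \cite[Section I.8]{LV} for the others.
\begin{itemize}
\item[(Q1)] If $f$ and $\Phi$ are quasiconformal in the same domain, then
\begin{equation}\label{eqChain}
\mu_{f\circ\Phi^{-1}}\circ\Phi=\frac{\mu_f-\mu_\Phi}{1-\overline{\mu_\Phi}\,\mu_f}\cdot\frac{\partial\Phi}{\overline{\partial\Phi}} .
\end{equation}
If $\mu_f=\mu_\Phi$, then $f\circ\Phi^{-1}$ is conformal.
\item[(Q2)] A quasiconformal mapping between two domains of the sphere, each bounded by finitely many disjoint Jordan curves, extends to a homeomorphism of their closures.
\item[(Q3)] Let $g$ be continuous and injective on $\D_r^+\cup(-r,r)$ and quasiconformal in $\D_r^+$. If $g$ maps $\D^+_r$ into $\Hp^+$ and $(-r,r)$ into $\R$, then $g(\bar z):=\overline{g(z)}$ extends it quasiconformally to $\D_r$, with $\mu_g(\bar z)=\overline{\mu_g(z)}$.
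\end{itemize}

\subsection{Definitions of function spaces}
Let $\varphi$ be a Schwartz function with $\widehat\varphi=1$ on $\D_1$ and $\widehat\varphi=0$ outside $\D_2$, the Fourier transform being normalized by $\widehat\varphi(0)=\int\varphi$. Put $S_ju=4^j\varphi(2^j\cdot)*u$, and let $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. For $\sigma>0$, the space $F^\sigma:=F^\sigma_{p,q}(\C)$ is defined by the norm
$$
\norm{u}_{F^\sigma}=\norm{(2^{j\sigma}\Delta_ju)_{j\ge0}}_{L^p(\ell^q)} .
$$
It embeds in $L^p$ and decreases with $\sigma$. For an open set $U$, the space $F^\sigma(U)$ consists of the restrictions to $U$, with the quotient norm. A function $\gamma$ is in $B^\sigma_{p,p}(\T)$ if $t\mapsto\gamma(e^{it})$ is locally in $B^\sigma_{p,p}(\R)$. We use the following standard facts.
\begin{itemize}
\item[(F1)] Functions in $F^s$ are continuous, with $\norm{u}_\infty\lesssim\norm{u}_{F^s}$. Functions in $F^{s+1}$ or in $B^{s+1-1/p}_{p,p}(\R)$ are $C^1$ \cite[2.7.1]{Triebel}.
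\item[(F2)] One has $u\in F^{\sigma+1}$ if and only if $u,Du\in F^\sigma$, with equivalent norms \cite[2.3.8]{Triebel}. Applied repeatedly to cut-offs, this shows that a Lipschitz function with derivatives in $F^\sigma$ is in $F^{\sigma+1}_{loc}$.
\item[(F3)] If $0<\sigma\le\tau$ and $\tau>2/p$, then $\norm{uv}_{F^\sigma}\lesssim\norm{u}_{F^\tau}\norm{v}_{F^\sigma}$ \cite[Section 4.6]{RS}. In particular, $F^s$ is an algebra.
\item[(F4)] A linear operator bounded on $F^{\sigma_0}$ and on $F^{\sigma_1}$ is bounded on $F^\sigma$ for $\sigma_0<\sigma<\sigma_1$ \cite[2.4.7]{Triebel}.
\item[(F5)] Restriction to $\R$ maps $F^{s+1}$ onto $B^{s+1-1/p}_{p,p}(\R)$ \cite[2.7.2]{Triebel}.
\item[(F6)] The operators $M$ and $\Beurling$, acting termwise, are bounded on $L^p(\ell^q)$ \cite[Section 5.6]{Grafakos}.
\end{itemize}

Since our arguments are local, the following terminology is convenient.

\begin{definition}
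A function is \emph{of class $F^\sigma$ at $a$} if it agrees near $a$ with an element of $F^\sigma$. A map $\Phi$ is \emph{regular at $a$} if it is of class $F^{s+1}$ at $a$ and $\det D\Phi(a)>0$.

Let $V$ be open and $a\in\overline V$. A function has one of these properties \emph{at $a$ on $V$} if it agrees, on the part of $V$ near $a$, with a function having that property at $a$.
\end{definition}

A map regular at $a$ is a $C^1$-diffeomorphism near $a$, hence bi-Lipschitz and quasiconformal there. If $\Omega$ is bounded and $u$ is of class $F^\sigma$ on $\Omega$ at every point of $\overline\Omega$, then $u\in F^\sigma(\Omega)$ by (F3) and a partition of unity.

\subsection{Properties of Triebel-Lizorkin spaces}
Our estimates all come from a known description of $F^\sigma$ by series of smoother functions, compare Kunstmann's $\ell^q$-interpolation \cite{Kunstmann}. Let $N>\sigma$ be an integer and let $U$ be $\C$ or $\Hp^\pm$. For a sequence $(v_j)_{j\ge0}$ in $W^{N,p}(U)$, set
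$$
[v_j]_{\sigma,U}:=\sum_{|\alpha|\le N}\norm{\big(2^{j(\sigma-|\alpha|)}D^\alpha v_j\big)_{j\geq0}}_{L^p(U;\ell^q)} .
$$
When this is finite, $\sum_jv_j$ converges in $L^p(U)$.

\begin{lemma}\label{lemSeries}
For $\sigma$, $N$ and $U$ as above, the following hold.

\noindent (i)\quad $[\Delta_ju]_{\sigma,\C}\lesssim\norm{u}_{F^\sigma}$.

\noindent (ii)\quad $\|\sum_jv_j\|_{F^\sigma(U)}\lesssim[v_j]_{\sigma,U}$.

\noindent (iii)\quad A Lipschitz function $w$ on $\Hp^\pm$ with $Dw\in F^\sigma(\Hp^\pm)$ extends to a function in $F^{\sigma+1}_{loc}(\C)$.
\end{lemma}

\begin{proof}
Since $\Delta_j=S_{j+1}\Delta_j$, we have $|D^\alpha\Delta_ju|\lesssim2^{j|\alpha|}M(\Delta_ju)$, and (i) follows from (F6).

For (ii), let first $U=\C$. If $k\le j$ we use $|\Delta_kv_j|\lesssim Mv_j$. If $k>j$, the symbol of $\Delta_k$ is supported where $|\xi|\approx2^k$, so $|\Delta_kv_j|\lesssim2^{-kN}\sum_{|\alpha|=N}M(D^\alpha v_j)$. In both cases, with $\varepsilon=\min(\sigma,N-\sigma)$,
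$$
2^{k\sigma}|\Delta_kv_j|\lesssim2^{-\varepsilon|k-j|}\sum_{|\alpha|\le N}M\big(2^{j(\sigma-|\alpha|)}D^\alpha v_j\big).
$$
Sum in $j$, and apply Young's inequality in $\ell^q$ and then (F6).

On $\Hp^+$ we use reflections of higher order; the case of $\Hp^-$ is symmetric. Choose $c_1,\dots,c_{N+1}$ with $\sum_kc_k(-k)^l=1$ for $0\le l\le N$. For $m=0,1$, extend a function $v$ on $\Hp^+$ by
$$
E_mv(x,y)=\sum_{k=1}^{N+1}c_k(-k)^m\,v(x,-ky),\qquad y<0 .
$$
The derivatives of order less than $N$ match along $\R$, so $E_m$ maps $W^{N,p}(\Hp^+)$ into $W^{N,p}(\C)$. Differentiating the formula gives $[E_mv_j]_{\sigma,\C}\lesssim[v_j]_{\sigma,\Hp^+}$, which reduces (ii) to the case $U=\C$.

Taking $v_j=\Delta_ju|_{\Hp^+}$, we also see that $E_m$ maps $F^\sigma(\Hp^+)$ into $F^\sigma$. For $w$ as in (iii), the extension $E_0w$ is Lipschitz, and its derivatives $E_0\partial_xw$ and $E_1\partial_yw$ are in $F^\sigma$. Thus (F2) applies.
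\end{proof}

Applying the lemma to $v_j=(\Delta_ju)\circ A$ shows that $F^\sigma$ is invariant under every invertible real-affine map $A$. The next lemma is the source of smallness.

\begin{lemma}\label{lemDilation}
(i)\quad If $u\in F^s$ and $u(0)=0$, then $\norm{\eta\,u(2^{-n}\cdot)}_{F^s}\to0$ as $n\to\infty$.

\noindent (ii)\quad If $u$ is of class $F^s$ at $a$ and $u(a)\ne0$, then $1/u$ is of class $F^s$ at $a$.
\end{lemma}

\begin{proof}
Write $u_n=u(2^{-n}\cdot)$, so that
$$
u_n=\varphi*u_n+\sum_{j\ge1}(\Delta_{j+n}u)(2^{-n}\cdot).
$$
By Lemma \ref{lemSeries} and a change of variables, the $F^s$-norm of the series is at most $C2^{-n(s-2/p)}\norm{u}_{F^s}$, which tends to zero. By (F1), $u_n\to0$ boundedly and pointwise. Hence $\varphi*u_n\to0$ locally uniformly with all its derivatives. Multiplying by $\eta$ proves (i).

In (ii) we may assume that $a=0$ and $u(0)=1$. By (i), for large $n$ the function $v=\eta\,(1-u_n)$ is so small that $\sum_{k\ge1}v^k$ converges in the algebra $F^s$. Its sum equals $1/u_n-1$ near the origin.
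\end{proof}

We turn to changes of variables. For non-integer $s$, composition and inversion are treated in greater generality in \cite{PratsComp}. The interpolation step below, which also appears in \cite[Section 2.3]{APS} for Besov spaces on the circle, takes care of the integers.

\begin{lemma}\label{lemComposition}
Let $\Phi$ be regular at $a$ and let $0<\sigma\le s+1$. Then $u$ is of class $F^\sigma$ at $\Phi(a)$ if and only if $u\circ\Phi$ is of class $F^\sigma$ at $a$. In particular, compositions and local inverses of regular maps are regular.
\end{lemma}

\begin{proof}
By affine invariance we may assume that $a=\Phi(a)=0$ and $D\Phi(0)=I$. Replace $\Phi$ by $z+\eta(z/r)(\Phi(z)-z)$ with $r$ small. Then $\Phi-{\rm id}\in F^{s+1}$ has compact support and $|D\Phi-I|\le1/2$, so $\Phi$ is a bi-Lipschitz map of $\C$ onto itself. By Lemma \ref{lemDilation}(ii), the entries of $(D\Phi)^{-1}-I$ belong to $F^s$, as do those of $D\Phi-I$.

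Let $J$ be the set of $\sigma>0$ for which both $u\mapsto u\circ\Phi$ and $u\mapsto u\circ\Phi^{-1}$ are bounded on $F^\sigma$. It is an interval by (F4). It contains $(0,1)$, by Lemma \ref{lemSeries} with $N=1$ and $v_j=(\Delta_ju)\circ\Phi^{\pm1}$. Moreover, if $\sigma\in J$ and $\sigma\le s$, then $\sigma+1\in J$. This follows from (F2), (F3) and the identities
$$
D(u\circ\Phi)=(Du\circ\Phi)\,D\Phi,\qquad
D(u\circ\Phi^{-1})=\big(Du\,(D\Phi)^{-1}\big)\circ\Phi^{-1}.
$$
Hence $J\supset(0,s+1]$. The assertion on inverses is the case $u=\Phi^{-1}$, $\sigma=s+1$.
\end{proof}

\begin{corollary}\label{coroCoefficient}
Let $f$ be quasiconformal in a domain $V$, with $\mu_f$ of class $F^s$ at $a\in\overline V$ on $V$. If $\Phi$ is regular at $a$, then $\mu_{f\circ\Phi^{-1}}$ is of class $F^s$ at $\Phi(a)$ on $\Phi(V)$.
\end{corollary}

\begin{proof}
By continuity, $|\mu_f(a)|<1$. Since also $|\mu_\Phi(a)|<1$ and $\partial\Phi(a)\neq0$, no denominator in \eqref{eqChain} vanishes at $a$. Apply (F3) and Lemmas \ref{lemDilation}(ii) and \ref{lemComposition}.
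\end{proof}

\subsection{Besov domains}
The smoothness of the boundary enters only through the following lemma.

\begin{lemma}\label{lemChart}
Let $\Omega$ be a $B^{s+1-1/p}_{p,p}$-domain and $a\in\partial\Omega$. There is a map $\Phi$, regular at $a$ and with $\Phi(a)=0$, such that for small $r$ the inverse $\Phi^{-1}$ maps $\D_r^+$ into $\Omega$, the interval $(-r,r)$ into $\partial\Omega$, and $\D_r^-$ into $\C\setminus\overline\Omega$.
\end{lemma}

We call such a map a \emph{chart} at $a$.

\begin{proof}
Let $\gamma$ be the given parametrization of the boundary curve $\Gamma$ through $a$, regarded as a periodic function on $\R$ with $\gamma(0)=a$. It is $C^1$ and locally bi-Lipschitz, so $\gamma'(0)\ne0$. By (F5), some $P_0\in F^{s+1}$ agrees with $\gamma$ on an interval around $0$. The same is true of
$$
P(z)=P_0(z)+\big(i\gamma'(0)-\partial_yP_0(0)\big)\,y ,
$$
and $DP(0)$ is multiplication by $\gamma'(0)$. Thus $P$ is regular at $0$.

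The part of $\partial\Omega$ outside a short arc around $a$ has positive distance from $a$. So for small $r$ the two connected sets $P(\D_r^\pm)$ miss $\partial\Omega$. One of them lies in $\Omega$, because $a\in\partial\Omega$. The other lies outside $\overline\Omega$, because by the Jordan curve theorem $a$ is also a boundary point of the component of $\C\setminus\Gamma$ not containing $\Omega$. Take $\Phi=P^{-1}$ or $\Phi=-P^{-1}$.
\end{proof}

\section{Regularity along a line}\label{secLine}

Both theorems rest on the following local statement.

\begin{proposition}\label{propoLine}
Let $g$ be quasiconformal in a neighbourhood of $0$.

\noindent (i)\quad If $\mu_g$ is of class $F^s$ at $0$ on each of $\Hp^+$ and $\Hp^-$, then $g$ is regular at $0$ on each of $\Hp^+$ and $\Hp^-$.

\noindent (ii)\quad If $\mu_g$ is of class $F^s$ at $0$, then $g$ is regular at $0$.
\end{proposition}

We will work in the space
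$$
X=\{\chi_+u_++\chi_-u_-:\ u_\pm\in F^s\},\qquad
\norm{u}_X=\norm{u}_{F^s(\Hp^+)}+\norm{u}_{F^s(\Hp^-)} .
$$
By (F1) and (F3), $X$ is a Banach space which embeds in $L^p\cap L^\infty$, and $\norm{uv}_X\lesssim\norm{u}_X\norm{v}_X$. We need one more property.

\begin{lemma}\label{lemBeurling}
The Beurling transform is bounded on $F^s$ and on $X$.
\end{lemma}

\begin{proof}
As $\Beurling$ commutes with $\Delta_j$, the first claim follows from (F6). For the second, by symmetry it is enough to estimate $\Beurling u$ on $\Hp^+$. If $u=\chi_+u_++\chi_-u_-$, then
$$
\Beurling u=\Beurling u_++T(u_--u_+)\quad\mbox{on }\Hp^+,\qquad\mbox{where}\quad Tv:=\Beurling(\chi_-v)|_{\Hp^+}.
$$
It remains to show that $T:F^s\to F^s(\Hp^+)$ is bounded.

The operator $T$ commutes with horizontal translations, and $Tv$ is holomorphic in $\Hp^+$, so that $\partial_yTv=i\partial_xTv$. Fix an integer $N>s$. For $v\in W^{N,p}(\C)$ it follows that
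$$
\partial_x^k\partial_y^l\,Tv=i^l\,T(\partial_x^{k+l}v),\qquad k+l\le N .
$$
By (F6), $T$ is bounded from $L^p(\C;\ell^q)$ to $L^p(\Hp^+;\ell^q)$. Therefore Lemma \ref{lemSeries} gives, for $v\in F^s$,
\[
\norm{Tv}_{F^s(\Hp^+)}\lesssim[T\Delta_jv]_{s,\Hp^+}\lesssim[\Delta_jv]_{s,\C}\lesssim\norm{v}_{F^s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propoLine}]
We start with (i), and first freeze the coefficient. Let $c_\pm\in\D$ be the limits of $\mu_g$ at $0$ from $\Hp^\pm$, and set
$$
L_\pm(z)=\frac{z+c_\pm\bar z}{1+c_\pm}.
$$
These real-linear maps preserve orientation and fix $\R$ pointwise, so they preserve both half-planes. Hence the map $L$ which equals $L_\pm$ on $\overline{\Hp^\pm}$ is quasiconformal in $\C$, with $\mu_L=c_\pm$ on $\Hp^\pm$. By Corollary \ref{coroCoefficient}, $g\circ L^{-1}$ satisfies the hypothesis of (i), and by \eqref{eqChain} its coefficient tends to zero at the origin from both sides. It is enough to prove the conclusion for $g\circ L^{-1}$. Thus we may assume that near the origin
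$$
\mu_g=\chi_+u_++\chi_-u_-,\qquad\mbox{with }u_\pm\in F^s\mbox{ and }u_\pm(0)=0 .
$$

Next we dilate. Near the origin, the Beltrami coefficient of $g_n:=g(2^{-n}\cdot)$ is
$$
\omega:=\chi_+\,\eta\,u_+(2^{-n}\cdot)+\chi_-\,\eta\,u_-(2^{-n}\cdot),
$$
and $\norm{\omega}_X\to0$ as $n\to\infty$ by Lemma \ref{lemDilation}(i). By Lemma \ref{lemBeurling}, for large $n$ the series
$$
h=\omega+\omega\Beurling\omega+\omega\Beurling(\omega\Beurling\omega)+\cdots
$$
converges in $X$, with $\norm{h}_X\le2\norm{\omega}_X$. Its sum is compactly supported and satisfies $h=\omega(1+\Beurling h)$. We fix $n$ so large that, in addition,
\begin{equation}\label{eqSmall}
\norm{h}_\infty+\norm{\Beurling h}_\infty\le1/2 .
\end{equation}

Now put $G(z)=z+\Cauchy h(z)$, so that $\bar\partial G=h$ and $\partial G=1+\Beurling h$. By \eqref{eqSmall}, $G-{\rm id}$ is $1/2$-Lipschitz. Hence $G$ is a bi-Lipschitz map of $\C$ onto itself, and it is quasiconformal with $\mu_G=\omega$. Since $h,\Beurling h\in X$, Lemma \ref{lemSeries}(iii), applied to $\Cauchy h$, shows that each restriction $G|_{\Hp^\pm}$ extends to a function in $F^{s+1}_{loc}$. By \eqref{eqSmall} and continuity, these extensions have positive Jacobian at $0$. Thus $G$ is regular at $0$ on each half-plane.

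Finally, (Q1) gives $g_n=\psi\circ G$ near the origin, where $\psi$ is conformal in a full neighbourhood of $G(0)$. Such a map is regular at $G(0)$, and (i) follows from Lemma \ref{lemComposition}.

In (ii) we have $c_+=c_-$, so $L$ is linear and we may take $u_+=u_-$. The same argument applies, with $F^s$ in place of $X$ and (F2) in place of Lemma \ref{lemSeries}(iii).
\end{proof}

\section{Quasiconformal mappings on domains}\label{secDomains}

\begin{proof}[Proof of Theorem \ref{theoDomains}]
By (Q2), $f$ extends to a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$. We claim that $f$ is regular on $\Omega$ at every $a\in\overline\Omega$. For $a\in\Omega$ this is Proposition \ref{propoLine}(ii).

Let $a\in\partial\Omega$, and take charts $\Phi$ of $\Omega$ at $a$ and $\Psi$ of $\Omega'$ at $b=f(a)$. For a small $\rho$, the set $V=\Psi^{-1}(\D_\rho^+)$ is a Jordan domain which coincides with $\Omega'$ near $b$. Let $\psi$ be a conformal map of $V$ onto $\Hp^+$, extended to the boundary by (Q2) and normalized by $\psi(b)=0$. For small $r$, both
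$$
g_1=\psi\circ\Psi^{-1}\qquad\mbox{and}\qquad g_2=\psi\circ f\circ\Phi^{-1}
$$
satisfy the assumptions of (Q3) on $\D_r^+$. Since $\psi$ is conformal, their Beltrami coefficients are those of $\Psi^{-1}$ and $f\circ\Phi^{-1}$. By Corollary \ref{coroCoefficient}, these are of class $F^s$ at $0$ on $\Hp^+$.

After reflection, therefore, Proposition \ref{propoLine}(i) applies to $g_1$ and $g_2$. On the part of $\Hp^+$ near $0$ they agree with maps $G_1$ and $G_2$ which are regular at $0$ and fix this point. Since $g_1\circ\Psi\circ f=g_2\circ\Phi$, on the part of $\Omega$ near $a$ we get
$$
f=\Psi^{-1}\circ G_1^{-1}\circ G_2\circ\Phi ,
$$
and the claim follows from Lemma \ref{lemComposition}.

By the same lemma, $f^{-1}$ is regular on $\Omega'$ at every point of $\overline{\Omega'}$. Partitions of unity give $f\in F^{s+1}(\Omega)$ and $f^{-1}\in F^{s+1}(\Omega')$. Lastly, $f$ is injective and locally bi-Lipschitz on the compact set $\overline\Omega$, so it is bi-Lipschitz.
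\end{proof}

\begin{proof}[Proof of Corollary \ref{coroDisc}]
The first condition implies the second by Theorem \ref{theoDomains}. Assume the second, and extend $g$ to an element of $F^{s+1}$. Its Jacobian is continuous and bounded below by a positive constant on $\D$, so $g$ is regular at every point of $\overline\D$. Hence $\mu_g=\bar\partial g/\partial g\in F^s(\D)$ by Lemma \ref{lemDilation}(ii). By Lemma \ref{lemComposition}, $z\mapsto g(e^{iz})$ is of class $F^{s+1}$ at every real point. So (F5) shows that the bi-Lipschitz parametrization $g|_\T$ of $\partial\Omega$ is in $B^{s+1-1/p}_{p,p}(\T)$.
\end{proof}

\section{Proof of Theorem \ref{theoPrincipal}}\label{secPrincipal}

At every point of $\C\setminus\partial\Omega$, the principal solution $f$ is regular by Proposition \ref{propoLine}(ii). Let $a\in\partial\Omega$ and let $\Phi$ be a chart at $a$. The coefficient $\mu$ is of class $F^s$ at $a$ on $\Omega$ by hypothesis, and on $\C\setminus\overline\Omega$ because it vanishes there. Corollary \ref{coroCoefficient}, applied with $V=\Phi^{-1}(\D_r^\pm)$, shows that $g=f\circ\Phi^{-1}$ satisfies the hypothesis of Proposition \ref{propoLine}(i). By that proposition and Lemma \ref{lemComposition}, $f=g\circ\Phi$ is regular at $a$ both on $\Omega$ and on $\C\setminus\overline\Omega$. A partition of unity now gives $f\in F^{s+1}_{p,q}(\Omega)$.

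We have also shown that $Df$ and $(Df)^{-1}$ are essentially bounded near every point of the plane, and both tend to the identity at infinity. Since $f$ and $f^{-1}$ are quasiconformal, it follows that they are $W^{1,2}_{loc}$-functions with bounded derivatives. Hence $f$ is bi-Lipschitz in $\C$. \qed

\end{document}
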